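\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{An elementary construction of the algebra of smooth polynomial valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\ck{{\cal K}}
\def\cg{{\cal G}}
\def\cl{{\cal L}}
\def\cR{{\cal R}}
\def\ct{{\cal T}}
\def\ii{\mathrm{i}}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle \setcounter{section}{-1}

\begin{abstract}
We give a short proof of Alesker's theorem that smooth polynomial valuations on convex sets form a commutative associative filtered algebra with unit, whose translation invariant part satisfies Poincar\'e duality. We show directly that the first variation of a smooth valuation is a differential operator of Monge-Amp\`ere type, and deduce that the valuation is a finite sum of valuations $K\mapsto\mu(K+A)$. The product then comes from the Fubini theorem, and the duality map has an explicit inverse. The irreducibility theorem, the Casselman-Wallach theorem and normal cycles are not used. McMullen's conjecture is reproved along the way.
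\end{abstract}

\section{Introduction.}
The aim of this paper is to prove by elementary means the main results of Alesker \cite{alesker-product}: the existence of the product on smooth polynomial valuations, its Poincar\'e duality, and the description of its filtration.

We begin with notation. Let $V$ be a real vector space of dimension $n\geq 1$, and let $\ck(V)$ be the space of its non-empty convex compact subsets with the Hausdorff topology.

\begin{definition}
a) A \emph{valuation} is a function $\phi:\ck(V)\to\CC$ such that $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. We put $\phi(\emptyset)=0$.

b) $PVal_d$ is the space of continuous valuations $\phi$ such that, for each $K$, $\phi(K+x)$ is a polynomial in $x\in V$ of degree at most $d$. We write $PVal=\bigcup_dPVal_d$ and $Val=PVal_0$.

c) $Val_i\subset Val$ is defined by the condition $\phi(tK)=t^i\phi(K)$, $t>0$, and $Val_i^\eps\subset Val_i$ by the condition $\phi(-K)=(-1)^\eps\phi(K)$, $\eps=0,1$.
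\end{definition}

The space $PVal_d$ carries the topology of uniform convergence on compact subsets of $\ck(V)$, and the affine group $Aff(V)$ acts on it by $(g\phi)(K)=\phi(g^{-1}K)$. A vector $y$ of a Banach space $Y$ with a $GL(V)$-action is \emph{smooth} if $g\mapsto gy$ is a $C^\infty$-map. Such vectors form a Fr\'echet space $Y^{sm}$ with the seminorms $\|X_1\cdots X_my\|$, $X_j\in\mathfrak{gl}(V)$. Let $PVal^{sm}$ be the inductive limit of the spaces $PVal_d^{sm}$.

\begin{example}
(1) The Euler characteristic $\chi$, equal to 1 on $\ck(V)$, belongs to $Val^{sm}$.

(2) Let $A\in\ck(V)$, and let $\mu$ be a \emph{polynomial measure}, i.e. $d\mu=p\,dx$ with $p\in\CC[V]$. Then $\mu_A(K):=\mu(K+A)$ belongs to $PVal_{\deg p}$. We denote by $\cg$ the linear span of all the $\mu_A$.
\end{example}

Let $\Delta:V\to V\times V$ be the diagonal map. Alesker's product is prescribed by the rule
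\begin{equation}\label{rule}
(\mu_A\cdot\nu_B)(K)=(\mu\boxtimes\nu)\bigl(\Delta(K)+(A\times B)\bigr),
\end{equation}
where $\mu\boxtimes\nu$ is the product measure.

\begin{theorem}\label{product}
The rule (\ref{rule}) extends to a bilinear map $\cg\times\cg\to PVal$. The space $PVal^{sm}$ is contained in $\cg$, and this map makes it a commutative associative algebra with unit $\chi$, on which $Aff(V)$ acts by automorphisms. For all $d,e$ the product is a continuous map
$$PVal_d^{sm}\times PVal_e^{sm}\to PVal_{d+e}^{sm}.$$
\end{theorem}

In \cite{alesker-product} (Propositions 1.4 and 1.10) the product is extended by continuity from $\cg\cap PVal^{sm}$, so the two products are the same. It follows from Theorem \ref{product} that $Val^{sm}$ is a subalgebra graded by homogeneity and parity. The next result is Theorem 0.8 of \cite{alesker-product}.

\begin{theorem}[Poincar\'e duality]\label{duality}
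For $0\leq i\leq n$ and $\eps=0,1$ the product induces an isomorphism of Fr\'echet $GL(V)$-modules
$$(Val_i^\eps)^{sm}\to((Val_{n-i}^\eps)^*)^{sm}\otimes Val_n.$$
\end{theorem}

Let $\gamma_i\subset PVal^{sm}$ consist of the valuations vanishing on all sets of dimension less than $i$, and let
$$W_i=\{\phi\in PVal^{sm}\mid \phi(rK+x)=O(r^i)\mbox{ as }r\to+0\mbox{ for all }K,\,x\}.$$
The following statement combines Theorems 0.5 and 0.6 of \cite{alesker-product}.

\begin{theorem}\label{filtration}
(i) $\{W_i\}$ is the only filtration of $PVal^{sm}$ by closed $Aff(V)$-invariant subspaces such that
$$W_i\cdot W_j\subset W_{i+j},\qquad\gamma_{i+1}\subset W_i\subset\gamma_i,\qquad W_0=\gamma_0,\qquad W_1=\gamma_1.$$

(ii) The graded algebra $\bigoplus_iW_i/W_{i+1}$ is canonically isomorphic to $\bigoplus_iVal_i^{sm}\otimes\CC[V]$.
\end{theorem}

The main difficulty in these theorems is to represent an arbitrary smooth valuation in a form in which it can be multiplied. In \cite{alesker-product} this is done with the irreducibility theorem \cite{alesker-gafa}, whose original proof uses ${\cal D}$-modules, and with the Casselman-Wallach theorem. Both are used again for the duality and for the filtration. Alesker and Bernig \cite{alesker-bernig} constructed the product of valuations which are already given as integrals over the normal cycle, and Fu \cite{fu} explained their formula by intersection theory. Hofst\"atter and Knoerr \cite{hofstaetter-knoerr} showed without the irreducibility theorem that all smooth polynomial valuations are such integrals. They localize a valuation, transfer it to convex functions, and apply Knoerr's Paley-Wiener-Schwartz theorem for valuations \cite{knoerr-pws}.

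We use none of these results. They are replaced by a direct proof of the following statement. Let $\ck^\infty(V)\subset\ck(V)$ be the dense subset of $n$-dimensional bodies with smooth boundary of positive Gauss curvature.

\begin{theorem}\label{finite}
$PVal^{sm}$ is the linear span of the valuations $\mu_A$, where $\mu$ is a polynomial measure and $A\in\ck^\infty(V)$.
\end{theorem}

The closest earlier result is due to Knoerr \cite{knoerr-finite} and, as reported there, independently to van Handel: a smooth translation invariant valuation is a finite linear combination of mixed volumes. It is deduced in \cite{knoerr-finite} from \cite{alesker-product}, and in \cite{knoerr-area} from the normal cycle representation.

Here is the idea of our proof. Regard $\phi$ as a functional of the support function. Its first variation is local because $\phi$ is a valuation, and it has a smooth density because $\phi$ is smooth. Hence it is a differential operator. Testing the continuity of $\phi$ on small rapid oscillations shows that this operator has order at most 2 and is a combination of minors of the Hessian. Such expressions are easily obtained from the $\mu_A$.

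Several ingredients are borrowed. The extension of a valuation to $C^2$-functions is due to Goodey and Weil \cite{goodey-weil}, and its locality to Alesker \cite{alesker-adv}; for the polynomial case see also \cite{hofstaetter-knoerr}. Detecting minors by oscillations is a standard method in the theory of null Lagrangians, see Ball, Currie and Olver \cite{bco}. The partition of unity argument with Hessians of ellipsoids follows \cite{knoerr-finite}. Writing the product as an integral over intersections goes back to \cite{alesker-product}, and Fu \cite{fu} proposed to base the theory on it once a suitable density theorem is available. All these steps are proved below.

Besides textbook facts on convex sets \cite{schneider-book}, distributions, and smooth vectors \cite{wallach}, we quote four classical theorems.
\begin{itemize}
\item[(A)] (Khovanskii-Pukhlikov \cite{kp}; McMullen \cite{mcmullen-euler} for $d=0$.) If $\phi\in PVal_d$ and $K_j\in\ck(V)$, then $\phi(\lam_1K_1+\dots+\lam_sK_s)$ is a polynomial in $\lam_j\geq0$ of degree at most $n+d$.
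\item[(B)] (Peetre \cite{peetre}.) On a compact manifold $S$, a linear map $C^\infty(S)\to C^\infty(S)$ which does not increase supports is a differential operator with smooth coefficients.
\item[(C)] (Hadwiger \cite{hadwiger}.) $Val_n$ is spanned by a Lebesgue measure $vol$.
\item[(D)] (Klain \cite{klain}, Schneider \cite{schneider-simple}.) An element of $Val$ vanishing on all sets of dimension less than $n$ lies in $Val_{n-1}\oplus Val_n$.
\end{itemize}
The last one is needed only for Theorem \ref{filtration}(i).

Section 1 contains the proof of Theorem \ref{finite}. The product, the duality and the filtration are treated in Sections 2, 3 and 4. Section 5 contains a few remarks.

\section{Smooth polynomial valuations.}
Fix a Euclidean structure on $V$, with unit ball $D$ and unit sphere $S$. By (A), each $\phi\in PVal_d$ is a sum of homogeneous components $\phi_0,\dots,\phi_{n+d}$. They are linear combinations of dilates of $\phi$, so they are smooth if $\phi$ is. It also follows that $PVal_d$ is a Banach space with the norm $\|\phi\|=\sup_{K\subset D}|\phi(K)|$.

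We identify functions on $S$ with 1-homogeneous functions on $V\setminus\{0\}$, and denote by $h_K$ the support function of $K$. For a Euclidean space $H$ let $Sym(H)$ be the space of symmetric operators on $H$. The 2-jet at $u\in S$ of a real function $f$ is identified with the pair
$$j_uf=(\nabla f(u),\nabla^2f(u))\in J_u:=V\oplus Sym(u^\perp),$$
where the gradient and the Hessian are those of the homogeneous extension. Note that $f(u)=\langle\nabla f(u),u\rangle$. For $K\in\ck^\infty(V)$ the function $h_K$ is smooth and $\nabla^2h_K$ is positive definite. These functions form an open subset of $C^\infty(S,\RR)$. (If $n=1$, integrals over $S$ are sums and determinants on $u^\perp$ equal 1.)

Let $\phi\in PVal_d$ be $k$-homogeneous, $k\geq1$. As for mixed volumes, (A) implies that the polarization
$$\bar\phi(h_{K_1},\dots,h_{K_k})=\frac1{k!}\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,\phi\Bigl(\sum_{j\in I}K_j\Bigr)$$
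is symmetric and Minkowski linear in each argument, and that $\bar\phi(h_K,\dots,h_K)=\phi(K)$. So it extends to a multilinear form on the complex span of the support functions. This span contains $C^2(S)$: for real $f$ and $R\geq c_n\|f\|_{C^2}$, both $f+R$ and $R$ are support functions. The same decomposition gives
\begin{equation}\label{bound}
|\bar\phi(f_1,\dots,f_k)|\leq C\|\phi\|\prod_j\|f_j\|_{C^2}.
\end{equation}
Moreover one $R$ serves a whole $C^2$-bounded family, and uniform convergence of support functions is Hausdorff convergence. Hence
\begin{equation}\label{weak}
\mbox{$\bar\phi$ is jointly continuous in the uniform norm on $C^2$-bounded sets.}
\end{equation}

The next proposition is the main step of the paper.

\begin{proposition}\label{variation}
Let $\phi\in PVal_d^{sm}$ be $k$-homogeneous, $k\geq1$. There are complex valued symmetric $(k-1)$-linear forms $\tau_u$ on $J_u$, depending smoothly on $u\in S$, such that
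$$\bar\phi(f_1,\dots,f_k)=\int_Sf_1(u)\,\tau_u(j_uf_2,\dots,j_uf_k)\,du,\qquad f_j\in C^\infty(S).$$
The polynomial $z\mapsto\tau_u(z,\dots,z)$ is affine on every line with direction $(0,v\otimes v)$, $v\in u^\perp$.
\end{proposition}
{\bf Proof.} \emph{Step 1: if $k\geq2$ and $f_1,f_2$ have disjoint supports, then $\bar\phi(f_1,\dots,f_k)=0$.}
A smooth function is a linear combination of non-negative ones supported arbitrarily close to its support, so we may assume $f_1,f_2\geq0$. Let $K\in\ck^\infty(V)$ and $h=h_K$. For small $s,t\geq0$ let $K_{s,t}$ be the body with support function $h+sf_1+tf_2$. We claim that
$$K_{s,0}\cap K_{0,t}=K,\qquad K_{s,0}\cup K_{0,t}=K_{s,t}.$$
The first equality holds since $\min(sf_1,tf_2)=0$. For the second, let $x\in K_{s,t}$. The set $\{u\in S\mid\langle x,u\rangle>h(u)\}$ is spherically convex, hence connected. It is covered by the disjoint open sets $\{f_1>0\}$ and $\{f_2>0\}$, so it lies in one of them. Accordingly $x\in K_{s,0}$ or $x\in K_{0,t}$. The opposite inclusion is clear.

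Thus $\phi(K_{s,t})=\phi(K_{s,0})+\phi(K_{0,t})-\phi(K)$. The coefficient of $st$ gives $\bar\phi(f_1,f_2,h,\dots,h)=0$. As $h$ ranges over an open set, Step 1 follows by polarization.

\emph{Step 2: the distribution $E_\phi(f_2,\dots,f_k):=\bar\phi(\,\cdot\,,f_2,\dots,f_k)$ is a smooth function.}
For $g\in SO(n)$ we have $\overline{g\phi}(gf_1,\dots,gf_k)=\bar\phi(f_1,\dots,f_k)$. By (\ref{bound}) we may differentiate in $g$. For $X\in\mathfrak{so}(n)$ this gives
$$XE_\phi(f_2,\dots,f_k)=E_{X\phi}(f_2,\dots,f_k)+\sum_{j=2}^kE_\phi(f_2,\dots,Xf_j,\dots,f_k).$$
Here $X\phi\in PVal_d^{sm}$ is again $k$-homogeneous. So the span of all such distributions, for all $\phi$ and $f_j$, is stable under the rotation vector fields. It is therefore stable under the Laplacian of $S$, which is a sum of squares of these fields. By (\ref{bound}) this span consists of distributions of order at most 2, so it lies in one Sobolev space. By elliptic regularity it consists of smooth functions.

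This proves the proposition for $k=1$. Let $k\geq2$. For $v\in V$ put
$$e_\lam(u)=\lam^{-2}\exp(\ii\lam\langle v,u\rangle),$$
and let $v_u$ be the projection of $v$ to $u^\perp$. As $\lam\to\pm\infty$, the functions $e_\lam$ stay bounded in $C^2$ and tend to 0 uniformly.

\emph{Step 3: $E_\phi(f_2,\dots,f_k)(u)$ depends only on $j_uf_2,\dots,j_uf_k$.}
Fix $f_3,\dots,f_k$ and put $\cl f=E_\phi(f,f_3,\dots,f_k)$. By Steps 1, 2 and (B), $\cl$ is a differential operator. Suppose $\cl\ne0$, and let $r$ be its order and $\sigma\neq0$ its principal symbol. The symmetry of $\bar\phi$ says that $\cl$ equals its formal transpose, whose symbol is $(-1)^r\sigma$. Hence $r$ is even. For $\rho\in C^\infty(S)$ we have
$$\bar\phi(\rho e_{-\lam},e_\lam,f_3,\dots,f_k)=\lam^{r-4}\Bigl(\ii^r\int_S\rho(u)\sigma(u,v_u)\,du+O(\lam^{-1})\Bigr).$$
By (\ref{weak}) the left side tends to 0 for all $\rho$ and $v$. Hence $r<4$, and so $r\leq2$. By symmetry the same holds in the other arguments.

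We can thus write $E_\phi(f_2,\dots,f_k)(u)=\tau_u(j_uf_2,\dots,j_uf_k)$, with $\tau_u$ extended $\CC$-linearly to complex jets. The form $\tau_u$ is smooth in $u$, because the bundle of 2-jets has local frames consisting of jets of smooth functions.

\emph{Step 4: the last assertion.} It is trivial for $k\leq2$, so let $k\geq3$. Put $z_u=(0,v_u\otimes v_u)$. Then $j_ue_\lam=-\exp(\ii\lam\langle v,u\rangle)z_u+O(|\lam|^{-1})$ uniformly in $u$. By (\ref{weak}),
$$0=\lim_{\lam\to\infty}\bar\phi(\rho,e_\lam,e_{-\lam},f_4,\dots,f_k)=\int_S\rho(u)\,\tau_u(z_u,z_u,j_uf_4,\dots,j_uf_k)\,du.$$
Since $\rho$ and the $f_j$ are arbitrary, $\tau_u(z_u,z_u,\cdot,\dots,\cdot)=0$, as required. \qed

For a Euclidean space $H$ let $\cR(H)$ be the space of complex polynomials on $Sym(H)$ which are affine on every line with direction $v\otimes v$, $v\in H$. The next lemma is a form of the known description of such polynomials by minors, cf. \cite{bco}. We prove it at the end of the section.

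\begin{lemma}\label{minors}
$\cR(H)$ is spanned by the polynomials $M\mapsto\det(M+N)$ with $N$ positive definite.
\end{lemma}

{\bf Proof} of Theorem \ref{finite}. Let $\phi\in PVal^{sm}$. We may assume that $\phi$ is $k$-homogeneous. Consider the vector bundle over $S$ with fibers $\CC[V]_{\leq k}\otimes\cR(u^\perp)$, viewed as spaces of functions of $z=(x,M)\in J_u$. It has a smooth section $P$ such that
\begin{equation}\label{lagrangian}
\phi(K)=\int_SP_u(j_uh_K)\,du,\qquad K\in\ck^\infty(V).
\end{equation}
Indeed, for $k=0$ we take a constant. For $k\geq1$ we take $P_u(z)=\langle x,u\rangle\,\tau_u(z,\dots,z)$ and use Proposition \ref{variation}.

For $p\in\CC[V]_{\leq k}$ and $A\in\ck^\infty(V)$ this bundle has the smooth section
$$P^{p,A}_u(x,M)=p(x+\nabla h_A(u))\,\det(M+\nabla^2h_A(u)).$$
At a given $u$, any positive definite $N$ occurs as $\nabla^2h_A(u)$: take the ellipsoid with $h_A(y+su)=(\langle Ny,y\rangle+s^2)^{1/2}$, $y\in u^\perp$. So by Lemma \ref{minors} these sections span each fiber. By compactness and a partition of unity, $P$ is a finite sum of sections $fP^{p,A}$ with $f\in C^\infty(S)$. Since $p$ is complex, we may take $f$ real.

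Consider one such term. Let $d\mu=p\,dx$, and for small $|t|$ define $A_t\in\ck^\infty(V)$ by $h_{A_t}=h_A+tf$. The map $\nabla h_{K+A}:S\to\partial(K+A)$ is the inverse of the Gauss map, and its Jacobian is $\det\nabla^2h_{K+A}$. The boundary of $K+A_t$ moves with normal velocity $\langle\nabla f(u),u\rangle=f(u)$. Hence
$$\int_Sf(u)P^{p,A}_u(j_uh_K)\,du=\frac d{dt}\bigg|_{t=0}\mu(K+A_t).$$
Polarizing the homogeneous components of $\mu\in PVal_k$, we see that $\mu(K+A_t)$ is a polynomial in $t$ of degree at most $n+k$. By interpolation its derivative at 0 equals $\sum_{l=0}^{n+k}c_l\,\mu(K+A_{t_l})$, with $c_l,t_l$ independent of $K$. Together with (\ref{lagrangian}) this gives the required expression for $\phi$ on $\ck^\infty(V)$, and by continuity on $\ck(V)$.

Conversely, let $A\in\ck^\infty(V)$. To see that $\mu_A$ is smooth we may assume that $\mu$ is homogeneous. The estimate (\ref{bound}) remains true if some arguments are support functions of subsets of $D$ and their norms are omitted. Hence
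$$(\mu,f)\mapsto\bigl[K\mapsto\bar\mu(h_K+f,\dots,h_K+f)\bigr]$$
is a continuous polynomial map in $\mu$ and $f\in C^2(S)$, with values in the Banach space of continuous functions on $\{K\subset D\}$. This space contains each $PVal_d$ as a closed subspace. The map sends $(g_*\mu,h_A\circ g^T)$ to $g\mu_A$, and this pair depends smoothly on $g\in GL(V)$. \qed

{\bf Proof} of Lemma \ref{minors}. The polynomials $\det(M+N)$ belong to $\cR(H)$. They depend polynomially on $N$, so allowing all $N\in Sym(H)$ does not enlarge their span. For a subspace $F\subset H$ let $I_F$ be the orthogonal projection onto $F$, and let $\det_F(M)$ be the determinant of $I_FM|_F$. The span contains $\det_F$, which is the coefficient of $t^{\dim F^\perp}$ in $\det(M+tI_{F^\perp})$.

The space $\cR(H)$ is graded, so let $P\in\cR(H)$ be homogeneous of degree $l$. For orthonormal $v_1,\dots,v_s$ the polynomial $P(\sum_jt_j\,v_j\otimes v_j)$ is $l$-homogeneous and affine in each $t_j$. We combine this with the spectral theorem. Taking $s=\dim H$, we get $P=0$ if $l>\dim H$. Otherwise, taking $s=l$, we get
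$$P=P(I_F)\det\nolimits_F\quad\mbox{on }Sym(F)\subset Sym(H)\quad\mbox{whenever }\dim F=l.$$

The trace form on $Sym(H)$ induces a Hermitian product on polynomials of degree $l$, for which the monomials in any orthonormal coordinates are orthogonal. Subtracting from $P$ a combination of the $\det_F$ with $\dim F=l$, we may assume that $P$ is orthogonal to all of them. Since $\det_F$ involves only the coordinates along $Sym(F)$,
$$0=\langle P,\det\nolimits_F\rangle=P(I_F)\,\|\det\nolimits_F\|^2.$$
Thus $P$ vanishes on all operators of rank at most $l$. Its polarization then vanishes on all $l$-tuples of rank one operators. These operators span $Sym(H)$, so $P=0$. \qed

\section{The product.}
We will use the following standard fact (see \cite{wallach}, Section 1.6). The orbit map of a smooth vector is smooth also as a map to $Y^{sm}$. By the Leibniz rule, therefore:
\begin{itemize}
\item[$(*)$] a continuous equivariant linear or bilinear map from spaces of smooth vectors to $Y$ takes values in $Y^{sm}$, and is continuous as a map to $Y^{sm}$.
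\end{itemize}

For a polynomial measure $\mu$, a set $A\in\ck(V)$, and $\psi\in PVal$ put
$$(T_{\mu,A}\psi)(K)=\int_V\psi\bigl(K\cap(x-A)\bigr)\,d\mu(x).$$
The intersection is non-empty exactly when $x\in K+A$, so $T_{\mu,A}\chi=\mu_A$.

\begin{lemma}\label{operators}
Let $d\mu=p\,dx$. Then $T_{\mu,A}$ is a bounded operator from $PVal_e$ to $PVal_{e+\deg p}$. All these operators commute, and $T_{\mu,A}T_{\nu,B}\chi$ is the right side of (\ref{rule}). If $g\in Aff(V)$ has linear part $g_0$, then $gT_{\mu,A}g^{-1}=T_{g_*\mu,g_0A}$.
\end{lemma}
{\bf Proof.} Intersection is continuous at every pair of convex compact sets which cannot be separated by a hyperplane (\cite{schneider-book}, Section 1.8). Hence the integrand is continuous in $(K,x)$ wherever $x$ is outside the null set $\partial(K+A)$. By dominated convergence $T_{\mu,A}\psi$ is continuous. It is a valuation because the integrand is, and $\|T_{\mu,A}\psi\|\leq|\mu|(D+A)\|\psi\|$. The bound on the degree follows from
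$$(T_{\mu,A}\psi)(K+y)=\int_V\psi\bigl((K\cap(x-A))+y\bigr)\,p(x+y)\,dx.$$
Next,
$$(T_{\mu,A}T_{\nu,B}\psi)(K)=\int_V\int_V\psi\bigl(K\cap(x-A)\cap(y-B)\bigr)\,d\nu(y)\,d\mu(x).$$
The intersection is non-empty exactly when $(x,y)\in\Delta(K)+(A\times B)$. The integrand is bounded, and by the same continuity statement in $V\times V$ it is continuous off the boundary of this set. So the Fubini theorem gives the second assertion. The last one is a change of variables. \qed

{\bf Proof} of Theorem \ref{product}. Let $\ct$ be the linear span of the operators $T_{\mu,A}$, so that $\cg=\ct\chi$. For $\phi=T\chi$ and $\psi=T'\chi$ with $T,T'\in\ct$ define
\begin{equation}\label{definition}
\phi\cdot\psi:=TT'\chi=T\psi=T'\phi.
\end{equation}
The last two expressions show that the result depends neither on the choice of $T'$ nor on that of $T$. By Lemma \ref{operators} we obtain a symmetric $Aff(V)$-equivariant bilinear map $\cg\times\cg\to PVal$ satisfying (\ref{rule}). By Theorem \ref{finite}, $PVal^{sm}$ is an $Aff(V)$-invariant subspace of $\cg$.

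Let $\phi\in PVal_d^{sm}$ and $\psi\in PVal_e^{sm}$. Write $\phi(\cdot+x)=\sum_{|\alpha|\leq d}x^\alpha\phi^{(\alpha)}$, and similarly for $\psi$. The coefficients are linear combinations of translates, so they lie in $\cg$. By equivariance,
$$(\phi\cdot\psi)(\cdot+x)=\sum_{\alpha,\beta}x^{\alpha+\beta}\,\phi^{(\alpha)}\cdot\psi^{(\beta)},$$
and hence $\phi\cdot\psi\in PVal_{d+e}$.

By (\ref{definition}) and Lemma \ref{operators} the product $PVal_d^{sm}\times PVal_e^{sm}\to PVal_{d+e}$ is continuous in each variable. By the Banach-Steinhaus theorem it is jointly continuous. By $(*)$ it is a continuous map to $PVal_{d+e}^{sm}$.

Finally $\phi\cdot\chi=T\chi=\phi$, and for $\eta\in PVal^{sm}$ we have
$$\phi\cdot(\eta\cdot\psi)=TT'\eta=T'T\eta=(\phi\cdot\eta)\cdot\psi.$$
\qed

\section{The translation invariant case.}
We prove Theorem \ref{duality} by writing down the inverse map. Let $Y=Val^*\otimes Val_n$ be the Banach space of bounded linear maps $Val\to Val_n$. Recall that $Val^{sm}$ is dense in $Val$, as in any continuous representation.

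Let $\phi\in Val^{sm}$, and choose $T\in\ct$ with $T\chi=\phi$. The bounded operator $T$ preserves $Val^{sm}$, hence it preserves $Val$. Define $pd(\phi)\in Y$ by
$$pd(\phi)(\psi)=(T\psi)_n,\qquad\psi\in Val.$$
This is the unique continuous extension of the map $\psi\mapsto(\phi\cdot\psi)_n$ on $Val^{sm}$. Therefore $pd:Val^{sm}\to Y$ is well defined, linear and equivariant, and its graph is closed. By the closed graph theorem and $(*)$, it is a continuous map to $Y^{sm}$.

In the other direction, put $v_A(K)=vol(K-A)$, where $K-A=K+(-A)$. Note that $v_A(K)=v_K(A)$. The map $A\mapsto v_A$ is a continuous translation invariant valuation with values in $Val$. So the formula
$$ev(\xi)(A)\cdot vol=\xi(v_A),\qquad\xi\in Y,$$
defines, in view of (C), a bounded operator $ev:Y\to Val$. It does not depend on the normalization of $vol$, and so it is equivariant. Hence it maps $Y^{sm}$ continuously to $Val^{sm}$.

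The following identity is known, cf. Proposition 2.2 of \cite{alesker-product} and \cite{bernig-faifman}.

\begin{lemma}\label{inverse}
$ev(pd(\phi))=\phi$ for all $\phi\in Val^{sm}$.
\end{lemma}
{\bf Proof.} We have $v_A=T_{vol,-A}\chi$, so by (\ref{definition})
$$(Tv_A)(tD)=(T_{vol,-A}\phi)(tD)=\int_V\phi\bigl(tD\cap(x+A)\bigr)\,dx.$$
Let $A\subset aD$. The integrand equals $\phi(A)$ for $|x|\leq t-a$, vanishes for $|x|>t+a$, and is bounded by $\sup_{L\subset A}|\phi(L)|$. Thus the integral is $\phi(A)\,vol(tD)+O(t^{n-1})$ as $t\to\infty$. This means that $(Tv_A)_n=\phi(A)\,vol$. \qed

The next statement is McMullen's conjecture \cite{mcmullen-conj}, first proved in \cite{alesker-gafa}. It is not immediate from Theorem \ref{finite}, where the densities need not be constant.

\begin{proposition}\label{dense}
The valuations $v_A$ span a dense subspace of $Val$. Consequently $ev$ is injective.
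\end{proposition}
{\bf Proof.} Let $\phi=T\chi\in Val^{sm}$. For every $\psi\in Val$ we have
$$(T\psi)_n(D)=\frac1{n!}\sum_{t=0}^n(-1)^{n-t}\binom nt(T\psi)(tD).$$
By the definition of $T_{\mu,A}$, each term on the right is an integral of values of $\psi$. So there is a finite complex Borel measure $m$ on the compact set $\{L\in\ck(V)\mid L\subset nD\}$, independent of $\psi$, such that
$$pd(\phi)(\psi)=\int\psi(L)\,dm(L)\cdot vol.$$
Take $\psi=v_A$. By Lemma \ref{inverse},
$$\phi(A)=\int v_A(L)\,dm(L)=\int v_L(A)\,dm(L).$$
Hence $\phi=\int v_L\,dm(L)$, an integral of a continuous $Val$-valued function. It lies in the closed span of the $v_L$. Since $Val^{sm}$ is dense, the proposition follows. \qed

{\bf Proof} of Theorem \ref{duality}. Let $\xi\in Y^{sm}$. By Lemma \ref{inverse}, $pd(ev(\xi))$ and $\xi$ have the same image under $ev$. By Proposition \ref{dense} they are equal. Thus $pd:Val^{sm}\to Y^{sm}$ is an isomorphism with inverse $ev$.

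A scalar $t\in GL(V)$ acts by $|t|^{-i}(\mathrm{sgn}\,t)^\eps$ both on the summand $Val_i^\eps$ of $Val$ and on the summand $(Val_{n-i}^\eps)^*\otimes Val_n$ of $Y$. These characters are distinct for distinct $(i,\eps)$. Hence $pd$ identifies the smooth vectors of the corresponding summands. \qed

\section{The filtration.}
For $\phi\in PVal$ we can write, by (A),
$$\phi(rK+x)=\sum_{j\geq0}r^j\phi_{j,x}(K),\qquad r\geq0.$$
The valuation $\phi_{j,x}$ is $j$-homogeneous and polynomial in $x$. It is a linear combination of affine images of $\phi$, so it is smooth if $\phi$ is. The space $W_i$ consists of the smooth $\phi$ such that $\phi_{j,x}=0$ for all $x$ and all $j<i$. Since $Aff(V)$ acts by automorphisms, for smooth $\phi,\psi$ we have
\begin{equation}\label{cauchy}
(\phi\cdot\psi)_{l,x}=\sum_{i+j=l}\phi_{i,x}\cdot\psi_{j,x}.
\end{equation}

\begin{lemma}\label{leading}
Let $0\ne\phi\in PVal$, and let $i$ be the least index such that $\phi_{i,x}\ne0$ for some $x$. Then $\phi_{i,x}\in Val_i$ for all $x$. In particular $i\leq n$.
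\end{lemma}
{\bf Proof.} As in \cite{alesker-product}, divide the equality $\phi(r(K+a)+x)=\phi(rK+(x+ra))$ by $r^i$ and let $r\to+0$. This gives $\phi_{i,x}(K+a)=\phi_{i,x}(K)$. The bound on $i$ follows from (A) with $d=0$. \qed

{\bf Proof} of Theorem \ref{filtration}(ii). By (\ref{cauchy}) we have $W_i\cdot W_j\subset W_{i+j}$. By Lemma \ref{leading}, $W_{n+1}=0$, and $\phi\mapsto[x\mapsto\phi_{i,x}]$ defines an injective map
$$W_i/W_{i+1}\to Val_i^{sm}\otimes\CC[V].$$
By (\ref{cauchy}) these maps form a homomorphism of algebras. To prove surjectivity let $\psi\in Val_i^{sm}$ and $p\in\CC[V]$. Averaging a polynomial over the balls $x+D$ preserves its top degree term, so this operation is bijective on $\CC[V]$. Choose a polynomial measure $\mu$ with $\mu(x+D)=p(x)$. Then $\mu_D$ is smooth and $(\mu_D)_{0,x}=p(x)\chi$. Hence $\mu_D\cdot\psi\in W_i$ is mapped to $\psi\otimes p$. \qed

This proof also shows that
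\begin{equation}\label{generated}
W_i=\sum_{j\geq i}PVal^{sm}\cdot Val_j^{sm}.
\end{equation}
For the uniqueness of the filtration we need one more lemma.

\begin{lemma}\label{degree-one}
For $1\leq i\leq n$ the products of $i$ elements of $Val_1^{sm}$ span a dense subspace of the Fr\'echet space $Val_i^{sm}$.
\end{lemma}
{\bf Proof.} We first show that if $\psi\in Val_j^{sm}$, $j<n$, and $\psi\cdot Val_1^{sm}=0$, then $\psi=0$. For $j=n-1$ this follows from Theorem \ref{duality}. Let $j\leq n-2$ and $\psi=T\chi$, $T\in\ct$. By density $T$ vanishes on $Val_1$. Fix $u\in S$ and put $H_s=su+u^\perp$. The width $w(K)=\int_\RR\chi(K\cap H_s)\,ds$ belongs to $Val_1$, so by the Fubini theorem
$$0=(Tw)(K)=\int_\RR\psi(K\cap H_s)\,ds.$$
Taking $K=L+[0,u]$ with $L\subset u^\perp$ we get $\psi(L)=0$. By (D), $\psi=0$.

Now let $Z$ be the span in question. It is $GL(V)$-invariant. Suppose that a continuous functional $\xi\ne0$ on $Val_i^{sm}$ vanishes on $Z$. For $b\in C_c^\infty(GL(V))$ the operator $\pi(b)\phi=\int b(g)\,g\phi\,dg$ maps $Val_i$ continuously to $Val_i^{sm}$. The functional $\xi\circ\pi(b)\in Val_i^*$ vanishes on $Z$. It is a smooth vector, since the group acts on it by translating $b$. It is non-zero for a suitable $b$ from an approximate identity. By Theorem \ref{duality} there is then $0\neq\psi\in Val_{n-i}^{sm}$ with $\psi\cdot Z=0$. This contradicts the first paragraph, applied $i$ times. \qed

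{\bf Proof} of Theorem \ref{filtration}(i). It is clear that $W_i$ is closed and $Aff(V)$-invariant, and that $W_0=\gamma_0$, $W_1=\gamma_1$. Compatibility with the product was shown above.

Let $\phi\in W_i$. Its restriction to an affine subspace of dimension less than $i$ is zero, by Lemma \ref{leading} applied in that subspace. Hence $W_i\subset\gamma_i$.

Let $\phi\in\gamma_{i+1}\cap W_j$ with $j<i$. Then $\phi_{j,x}\in Val_j$ vanishes on all sets of dimension at most $j+1$. Applying (D) successively in subspaces of dimension $j+2,\dots,n$, we get $\phi_{j,x}=0$. Thus $\phi\in W_{j+1}$, and by induction $\gamma_{i+1}\subset W_i$.

Let $\{\tilde W_i\}$ be another filtration with the listed properties. Since $Val_1^{sm}\subset\gamma_1=\tilde W_1$, Lemma \ref{degree-one} gives $Val_j^{sm}\subset\tilde W_j$ for all $j$. By (\ref{generated}), $W_i\subset\tilde W_i$.

Suppose that $\phi\in\tilde W_i\setminus W_i$. Choose the least $j<i$, and a point $x$, such that $\phi_{j,x}\ne0$. By Lemma \ref{leading} and Theorem \ref{duality} there is $\psi\in Val_{n-j}^{sm}$ with $\phi_{j,x}\cdot\psi\ne0$. Then $\phi\cdot\psi\neq0$ by (\ref{cauchy}). But $\phi\cdot\psi\in\tilde W_{i+n-j}\subset\gamma_{n+1}=0$, a contradiction. \qed

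\section{Concluding remarks.}
Smoothness of $\phi$ entered Proposition \ref{variation} only in Step 2, and only through rotations. So the proof of Theorem \ref{finite} also shows that every $SO(n)$-smooth element of $PVal_d$ is $GL(V)$-smooth.

In the density statements above, the irreducibility theorem has been replaced by the identity $ev\circ pd=id$. We do not obtain a new proof of irreducibility itself; for a proof without ${\cal D}$-modules see \cite{hofstaetter-knoerr}. We have also not revisited the applications in \cite{alesker-product} to valuations invariant under compact groups, which draw on results of other papers.

\end{document}
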